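\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak g}\nc{\lgo}{\mathfrak l}\nc{\ngo}{\mathfrak n}
\nc{\rg}{\mathfrak r}\nc{\qg}{\mathfrak q}\nc{\kg}{\mathfrak k}
\nc{\pg}{\mathfrak p}\nc{\hg}{\mathfrak h}\nc{\mg}{\mathfrak m}
\nc{\sug}{\mathfrak{su}}\nc{\sog}{\mathfrak{so}}\nc{\spg}{\mathfrak{sp}}
\nc{\slg}{\mathfrak{sl}}\nc{\glg}{\mathfrak{gl}}
\nc{\RR}{\mathbb R}\nc{\CC}{\mathbb C}\nc{\ZZ}{\mathbb Z}
\nc{\aca}{\mathcal A}\nc{\pca}{\mathcal P}\nc{\fca}{\mathcal F}
\nc{\la}{\langle}\nc{\ra}{\rangle}\nc{\eps}{\varepsilon}\nc{\im}{\mathbf i}
\nc{\unm}{\tfrac12}\nc{\unc}{\tfrac14}\nc{\Gl}{\mathrm{GL}}
\nc{\ad}{\operatorname{ad}}\nc{\Ad}{\operatorname{Ad}}
\nc{\tr}{\operatorname{tr}}\nc{\Ricci}{\operatorname{Ric}}
\nc{\ric}{\operatorname{ric}}\nc{\Id}{\operatorname{Id}}
\nc{\Rea}{\operatorname{Re}}

\numberwithin{equation}{section}
\theoremstyle{plain}
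\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Optimal Ricci pinching on some non-solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Will found inner products of negative Ricci curvature on
$\lgo=(\RR Z\oplus\rg)\ltimes V$ for certain representations $V$ of a compact
semisimple Lie algebra $\rg$. We determine, for every $V$ and up to constants
depending only on $\rg$, the infimum of the $\eps$ for which $\lgo$ admits an inner
product with $-(1+\eps)\le\Ricci\le-1$. For $\rg$ simple it has the order of
$1/\tr\sqrt\Omega$, where $\Omega$ is the Casimir operator of $V$. In particular,
Will's polynomial examples become almost Einstein as the degree grows. The same
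formula holds for $\rg$ simple and non-compact, for all but finitely many $V$ without
trivial summands.
\end{abstract}

\maketitle

\section{Introduction}

We study how close to Einstein a left-invariant metric of negative Ricci curvature on
a non-solvable Lie group can be. Given a real semisimple Lie algebra $\rg$ and a
non-zero real representation $(V,\pi)$, let
$$
\lgo=(\RR Z\oplus\rg)\ltimes V,\qquad [Z,\rg]=0,\qquad \ad Z|_V=\Id .
$$
After treating $\sug(2)$ in \cite{W1}, Will proved in \cite[Theorems 1.1 and 3.3]{W2}
that $\lgo$ admits an inner product with $\Ricci<0$ when $\rg$ is compact and $V$ has
a certain decomposition, and that the polynomial representations of the classical
algebras have one. E.~Lauret and Will \cite{LW} reached all but finitely many
irreducible complex representations of each compact simple $\rg$. Recently, Li
\cite[Theorem 1.1]{Li} showed, as part of a criterion for more general Levi factors
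and radicals, that for compact $\rg$ such an inner product exists exactly when $\pi$
is faithful. In the other direction, $\lgo$ never admits a negative Einstein inner
product, by the solution of the Alekseevskii conjecture by B\"ohm and Lafuente
\cite{BL}. We refer to \cite{LW2} for Ricci pinching in the solvable case.

These existence results concern the sign of the curvature. Here we find the order of
the best possible pinching. Call an inner product on a Lie algebra $\ggo$
\emph{$\eps$-pinched} if
$$
-(1+\eps)\le\Ricci\le-1,
$$
and let $\eps(\ggo)\in[0,\infty]$ be the infimum of the $\eps$ for which one exists.
Thus $\eps(\ggo)<\infty$ if and only if $\ggo$ admits negative Ricci curvature. Let
$\rg=\bigoplus\rg_a$ be the decomposition into simple ideals, and let $\Omega_a$ be the
Casimir operator of $\rg_a$ on $V$ with respect to the Killing form. It is
diagonalizable with non-negative eigenvalues. We put
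$$
L_a=\tr\sqrt{\Omega_a},\qquad L=\min_aL_a ,
$$
so that $L>0$ if and only if $\pi$ is faithful. Throughout, $c$ and $C$ denote
positive constants which depend only on $\rg$ and may change from line to line.

\begin{theorem}\label{main}
If $\rg$ is compact semisimple, then for every $(V,\pi)$,
\begin{equation}\label{sharp}
\frac cL\le\eps(\lgo)\le\frac CL .
\end{equation}
\end{theorem}

Non-compact Levi factors are also considered in \cite[Theorem 1.3 and Proposition
4.7]{W2}. For them we prove the following, with no curvature assumption on $\rg$.

\begin{theorem}\label{mainnc}
If $\rg$ is simple and non-compact, then \eqref{sharp} holds for all but finitely many
representations without trivial summands.
\end{theorem}

For the explicit families of \cite{W2} this reads as follows. Here $\pca_n(\CC^r)$ is
the space of homogeneous polynomials of degree $n\ge1$, viewed as a real space.

\begin{corollary}\label{poly}
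Let $V=\pca_n(\CC^r)$, where $r=m$ for $\rg=\sug(m)$, $m\ge2$, and for $\rg=\sog(m)$,
$m\ge3$, while $r=2m$ for $\rg=\spg(m)$. Then $c\,n^{-r}\le\eps(\lgo)\le C\,n^{-r}$.
The same holds for $\rg=\slg(m,\RR)$, $r=m\ge2$, when $n$ is large.
\end{corollary}

In particular, the group $S^3\times\RR^{2n+3}$ with Lie algebra
$\mathfrak u(2)\ltimes\pca_n(\CC^2)$ carries $O(n^{-2})$-pinched left-invariant
metrics. So the Einstein condition in the Alekseevskii conjecture cannot be relaxed to
a pinching condition independent of the dimension.

The upper bounds are the case $\Lambda=1$ of a result which allows a non-abelian
nilradical, and which also contains \cite[Theorem 1.2]{W2}.

\begin{theorem}\label{upper}
Let $\ggo=(\RR Z\oplus\rg)\ltimes\ngo$, where $\rg$ is semisimple, $\ngo$ is
nilpotent, $[Z,\rg]=0$, and $\ad Z|_\ngo$ is diagonalizable with eigenvalues in
$[1,\Lambda]$. Compute $L$ for the $\rg$-module $\ngo$. If $\rg$ is compact and $L>0$,
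or if $L\ge C$, then
$$1+\eps(\ggo)\le\Lambda\,(1+C/L).$$
\end{theorem}

As in \cite{W1,W2}, we degenerate to a solvable Lie algebra. In our limit the whole of
$\rg$, including its Cartan subalgebra, acts by nilpotent operators. We find it by
applying the penalization idea of Ekeland \cite{E} near a filtration of $V$ by orders
of vanishing on the flag variety. For the lower bounds we make quantitative the Bochner
obstruction to compact ideals (see \cite{JP}), by averaging the Ricci operator over
flags of $V$. The use of flags is modelled on Henrici's estimate for non-normal
matrices \cite{H}.

We do not determine the best constants, nor their dependence on $\rg$. We do not claim
that Theorem \ref{upper} is sharp beyond the cases of Theorems \ref{main} and
\ref{mainnc}.

\section{Preliminaries and notation}

For an operator $A$ we write $S(A)$ for its self-adjoint part, and $|A|$, $\|A\|$,
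$\|A\|_1$ for its Hilbert--Schmidt, operator and trace norms. We put
$\la A,A'\ra=\Rea\tr A^*A'$.

\subsection{Lie algebras}\label{prelie}

Let $\ggo$ be a metric Lie algebra with orthonormal basis $\{X_i\}$, and define $H$ by
$\la H,X\ra=\tr\ad X$. Then (see \cite[7.38]{B})
\begin{equation}\label{ric}
\ric(X,X)=-|S(\ad X)|^2+\unc\sum\la[X_i,X_j],X\ra^2-\la[H,X],X\ra .
\end{equation}
We say that $\ggo$ \emph{degenerates} to $\ggo_\infty$ if its structure constants in a
sequence of bases converge to those of $\ggo_\infty$. By continuity and rescaling, we
then have $\eps(\ggo)\le\eps(\ggo_\infty)$ (compare \cite[Proposition 1]{NN}).

Let $\ngo$ be an abelian ideal. We identify $\qg=\ngo^\perp$, which contains $H$, with
the Lie algebra $\ggo/\ngo$. Let $\theta$ be its representation on $\ngo$ and
$\{e_i\}$ an orthonormal basis of $\qg$. Define a form $T$ on $\qg$ and symmetric
operators $\Psi$, $F$ on $\ngo$ by
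\begin{gather*}
T(X,Y)=\la S(\theta X),S(\theta Y)\ra,\qquad
\Psi=\unm\sum[\theta e_i,(\theta e_i)^t],\\
\la Fv,v\ra=\unc\sum\la[e_i,e_j]_\ggo,v\ra^2 .
\end{gather*}
By \eqref{ric}, the compression of $\Ricci$ to $\ngo$ is
\begin{equation}\label{ricn}
\Psi+F-S(\theta H),
\end{equation}
and for $X\in\qg$,
\begin{equation}\label{ricq}
\ric(X,X)=\ric^*(X,X)-T(X,X)-\la[H,X],X\ra-\unm\sum|[X,e_i]_\ngo|^2 .
\end{equation}
Here $\ric^*$ consists of the first two terms of \eqref{ric} for $\qg$, so it is the
Ricci curvature of $\qg$ if $\qg$ is unimodular. The subscript $\ngo$ denotes
orthogonal projection, and $\unm\sum|[X,e_i]_\ngo|^2\le|X|^2\tr F$.

Put $D=\ad_\qg X$ and $\la JY,Y'\ra=\la[Y,Y'],X\ra$. The Levi-Civita connection of
$\qg$ is $\nabla_X=\unm(D-D^t-J)$, and so
$\ric^*(X,X)=|\nabla_X|^2-|D|^2+\la J,D\ra$. Since $|D|^2-\la J,D\ra$ equals the last
term below, $\Ricci\le-1$ implies Bochner's inequality
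\begin{equation}\label{boch}
(1-\tr F)|X|^2+|\nabla_X|^2\le T(X,X)+\la[H,X],X\ra
+\unm\sum_i\tfrac{d^2}{ds^2}\big|_0|e^{s\ad_\qg e_i}X|^2 .
\end{equation}

\subsection{Representations}

Let $G=\prod G_a$ be the simply connected complex group with Lie algebra $\rg^\CC$, and
$R=\prod R_a$ the connected subgroup with Lie algebra $\rg$. For a dominant weight
$\lambda$ of $G_a$, let $r(\lambda)$ be its largest coefficient in the basis of
fundamental weights, and let $\bar\lambda$ be the highest weight of the conjugate
representation of $\rg_a$. The Casimir eigenvalue lies between $c\,r(\lambda)^2$ and
$C\,r(\lambda)^2$. Hence, if $V=\bigoplus V'$ is a decomposition into irreducibles and
$r_a(V')$ is the value of $r$ at the highest weights of $G_a$ in $V'\otimes\CC$,
\begin{equation}\label{La}
cL_a\le\sum r_a(V')\dim V'\le CL_a .
\end{equation}

Let $N$ be a maximal unipotent subgroup of $G_a$, and $\aca$ the ring of right
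$N$-invariant regular functions on $G_a$. By the Borel--Weil theorem,
$\aca=\bigoplus\aca_\lambda$ is graded by the dominant weights, and $\aca_\lambda$ is
the irreducible module of highest weight $\lambda$ under left translation. Being the
Cox ring of the flag variety, $\aca$ is a unique factorization domain (see \cite{A}).
Factors of homogeneous elements are homogeneous, so the non-zero elements of
$\aca_\omega$ are prime when $\omega$ is fundamental.

Let $g\mapsto\bar g$ be the conjugation of $G_a$ fixing $R_a$, and write
$\bar N=nNn^{-1}$. Then $(\sigma_af)(g)=\overline{f(\bar gn)}$ is a conjugate-linear
automorphism of $\aca$ which commutes with $R_a$. It maps $\aca_\lambda$ onto
$\aca_{\bar\lambda}$, and its square is a scalar on each $\aca_\lambda$. In particular,
$\lambda\mapsto\bar\lambda$ is additive and permutes the fundamental weights.

\section{Ricci pinched inner products}

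We first construct a grading of $V$ which $\rg$ shifts by a bounded amount, but which
is far from being preserved by any one-parameter subgroup. It will lead to the
degeneration that proves Theorem \ref{upper}.

Let $P$ be a diagonalizable operator with real eigenvalues $p_i$. We say that $P$ has
\emph{step $b$} if $\pi(\rg)$ maps each $p$-eigenspace into the sum of the eigenspaces
with eigenvalue at most $p+b$. For an operator $u$ with singular values $s_i$, let
$\ell(u)=\sum\log^+s_i$. This is the logarithm of the norm of $u$ on the exterior
algebra, so $\ell(uu')\le\ell(u)+\ell(u')$. Define
\begin{equation}\label{deg}
\deg_Pu=\lim_{s\to\infty}\tfrac1s\,\ell(e^{sP}ue^{-sP})
=\max\Big\{\sum_{i\in I}p_i-\sum_{j\in J}p_j:\ u_{IJ}\ne0\Big\},
\end{equation}
where $u_{IJ}$ runs over the minors of $u$ in an eigenbasis, including the empty one.
The degree is non-negative and additive over direct sums. It changes by at most
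$\sum|p_i'|$ when we add to $P$ a commuting operator $P'$ of the same kind. By
convexity of $x\mapsto\max(x,0)$, if $u'\in\Gl(V')$ has determinant one, then
\begin{equation}\label{tensor}
\deg_{P\otimes1+1\otimes P'}(u\otimes u')\ge\dim V'\,\deg_Pu .
\end{equation}

\begin{lemma}\label{large}
There is $r_0\ge1$, depending only on $\rg$, with the following property. If
$r(\lambda)\ge r_0$, then $\aca_\lambda$ has an operator $P_a$ of step $1$, commuting
with $\sigma_a$ if $\bar\lambda=\lambda$, such that
$\deg_{P_a}u\ge c\,r(\lambda)\dim\aca_\lambda$ for all $u\ne1$ near the identity of
$R_a$.
\end{lemma}

\begin{proof}
For each fundamental weight $\omega$, fix a finite set $\fca_\omega$ of lines in
$\aca_\omega$ containing a projective frame, in such a way that
$\sigma_a\fca_\omega=\fca_{\bar\omega}$. Only scalars fix all these lines, and $\rg_a$
is simple. Hence $u\fca_\omega\ne\fca_\omega$ for $u\ne1$ near the identity.

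Let $\omega$ have coefficient $r=r(\lambda)$ in $\lambda$, and put $q=\#\fca_\omega$.
Let $f$ be the product of generators of the lines in $\fca_\omega$ if
$\bar\lambda\ne\lambda$, and of those in $\fca_\omega\cup\fca_{\bar\omega}$ if
$\bar\lambda=\lambda$. Let $\nu$ be the degree of $f$, and let
$W_i=f^i\aca_{\lambda-i\nu}$ be the space of elements of $\aca_\lambda$ divisible by
$f^i$. As $\rg_a$ acts by derivations, it maps $W_i$ into $W_{i-1}$. We let $P_a$ be
$-i$ on a complement of $W_{i+1}$ in $W_i$, so it has step $1$. If
$\bar\lambda=\lambda$, a multiple of $\sigma_a$ is a real or quaternionic structure
preserving each $W_i$, and we take invariant complements.

Put $j=\lfloor2r/(2q+1)\rfloor$ and $j'=r-qj+1$. For large $r$ we have $j-j'\ge cr$.
Each coefficient of $\lambda-j\nu$ is at least $1/(2q+1)$ times that of $\lambda$, so
$\dim W_j\ge c\dim\aca_\lambda$ by Weyl's dimension formula.

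For $u$ as above, some prime factor $p\in\aca_\omega$ of $f$ does not divide $uf$. An
element of $uW_j\cap W_{j'}$ is then divisible by $(uf)^jp^{j'}$, whose degree has
$\omega$-coefficient $qj+j'=r+1$. So it vanishes. Thus $u$ maps $W_j$ injectively into
$\aca_\lambda/W_{j'}$, and a non-zero maximal minor of this map gives
$\deg_{P_a}u\ge(j-j')\dim W_j$.
\end{proof}

\begin{lemma}\label{grading}
Suppose that $\rg$ is compact or that $L\ge C$. Then there is an operator $P$ on $V$ of
step $C$, preserving a given decomposition into irreducibles, such that
$\deg_P\pi(u)\ge cL$ for all $u\ne1$ near the identity of $R$.
\end{lemma}

\begin{proof}
Let $V'$ be an irreducible summand, and call $a$ \emph{large} for $V'$ if
$r_a(V')\ge r_0$. Either $V'$ is $\bigotimes\aca_{\lambda_a}$ viewed as a real space,
or $V'\otimes\CC=\bigotimes\aca_{\lambda_a}$. In the second case
$\bar\lambda_a=\lambda_a$, and by Schur's lemma the conjugation is a multiple of
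$\bigotimes\sigma_a$. In both cases, the sum of the $P_a$ over the large $a$, each
acting on its own factor, defines a real operator $P'$ of step $1$ on $V'$. By
\eqref{tensor},
\begin{equation}\label{P'}
\deg_{P'}(u|_{V'})\ge c\,r_a(V')\dim V'\qquad\text{if $a$ is large and }u_a\ne1 .
\end{equation}

The ideals which are not large commute with $P'$. Split the eigenspaces of $P'$ into
irreducible modules for their sum, and call these \emph{blocks}. If we let the large
ideals act trivially, each block becomes an irreducible representation $M$ of $\rg$
with all $r_a(M)<r_0$. There are only finitely many such types $M$.

For each type choose a finite list of operators $Q$ with eigenvalues $1,\dots,\dim M$,
such that every $u$ near the identity which acts non-trivially on $M$ has
$\deg_Qu\ge1$ for some $Q$ in the list. This is possible because $\deg_Qu=0$ forces $u$
to be triangular and to fix the lowest eigenline: it suffices that these lines form a
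projective frame. If $\rg$ is compact, we take a single $Q$, symmetric for an invariant
inner product. This suffices, since a triangular orthogonal matrix near the identity is
the identity. Assign the operators in the list cyclically to all the blocks of type $M$
in $V$, and let $P''$ be their direct sum.

Set $P=bP'+P''$ with $b$ a large constant. Then $P$ has step $C$, and \eqref{P'} holds
for $P$ with $c=1$. Let $u\ne1$ be near the identity and fix $a$ with $u_a\ne1$. Each
summand for which $a$ is large contributes at least $r_a(V')\dim V'$ to the degree.

Let $n_a$ be the number of blocks in the other summands on which $\rg_a$ acts
non-trivially. Then $u$ acts non-trivially on their types. So at least $c\,n_a-C$ of
them, and all of them if $\rg$ is compact, have $\deg_Qu\ge1$. Each summand $V'$
contributes at least the number of such blocks that it contains. Indeed, if
$u_{a'}\ne1$ for some large $a'$, it contributes at least $\dim V'$; otherwise $u$
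preserves its blocks and the degree is additive. By \eqref{La} we get
$\deg_P\pi(u)\ge cL_a-C$, with no additive constant if $\rg$ is compact.
\end{proof}

From now on in this section, $\ggo$ is as in Theorem \ref{upper} and $k=\dim\rg$. By
scaling $\ngo$, as in \cite[Section 5]{W2}, $\ggo$ degenerates to the Lie algebra with
the same action and $\ngo$ abelian. So we assume that $\ngo=V$ is abelian, and write
$Z$ also for $\ad Z|_V$.

\begin{lemma}\label{limit}
There are an inner product on $V$ making $Z$ symmetric, and a Lie algebra
$\rg_\infty\subset\glg(V)$ of nilpotent operators commuting with $Z$, such that $\ggo$
degenerates to $\ggo_\infty=(\RR Z\oplus\rg_\infty)\ltimes V$ and $\rg_\infty$ has a
basis $A_1,\dots,A_k$ with
$$
\la A_i,A_j\ra=2\delta_{ij},\qquad \Big\|\unm\sum[A_i,A_i^t]\Big\|\le C/L .
$$
\end{lemma}

\begin{proof}
Take $P$ from Lemma \ref{grading}, commuting with $Z$, with $\deg_P\pi(u)\ge c_1L$.
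Choose an inner product making $P$ and $Z$ symmetric. For $g$ in the centralizer
$\mathcal G$ of $Z$ in $\Gl(V)$, put
$$
\pi_g=g\pi g^{-1},\qquad \Gamma_g(X,Y)=\unm\la\pi_gX,\pi_gY\ra,\qquad
\Phi(g)=\unm\log\det\Gamma_g ,
$$
the determinant being taken in a fixed basis of $\rg$. The non-degenerate form
$\unm\tr\pi(X)\pi(Y)$ has norm at most one with respect to every $\Gamma_g$, so $\Phi$
is bounded below. As $P$ has bounded step, $\Phi(e^{sP})\le C_1s+O(1)$ as
$s\to\infty$, where $C_1$ depends only on $\rg$. If $\{X_i\}$ is
$\Gamma_g$-orthonormal, $A_i=\pi_gX_i$ and $E$ is symmetric, then
\begin{equation}\label{grad}
\tfrac{d}{dx}\big|_0\Phi(e^{xE}g)=\tr E\Psi_g,\qquad \Psi_g=\unm\sum[A_i,A_i^t].
\end{equation}

The function $d(g)=\ell(g)+\ell(g^{-1})$ is proper and subadditive, and
$d(e^E)=\|E\|_1$. Put $\delta=2C_1/(c_1L)$, and let $g=g_s$ minimize
$\Phi(g)+\delta\,d(ge^{-sP})$ on $\mathcal G$. Comparison with $e^{sP}$ gives
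\begin{equation}\label{near}
d(g_se^{-sP})\le\unm c_1Ls+O(1).
\end{equation}
Comparison with $e^{xE}g$ gives $|\tr E\Psi_g|\le\delta\|E\|_1$ for every symmetric $E$
commuting with $Z$, by \eqref{grad}. Taking for $E$ the spectral projections of
$\Psi_g$, we get $\|\Psi_g\|\le\delta$.

We claim that the least eigenvalue of $\Gamma_{g_s}$ tends to infinity. Otherwise,
along a sequence, there are $Y_s\to Y\ne0$ in $\rg$ with $\pi_{g_s}Y_s$ bounded. After
scaling, Lemma \ref{grading} applies to $\exp Y$. Put $u_s=\pi(\exp Y_s)$. Then
$\ell(g_su_sg_s^{-1})$ is bounded, so by \eqref{near},
$$\ell(e^{sP}u_se^{-sP})\le\unm c_1Ls+O(1).$$
But the minor which realizes the degree of $\pi(\exp Y)$ in \eqref{deg} stays away from
zero at $u_s$. So the left-hand side is at least $c_1Ls-O(1)$, a contradiction.

Thus the $\Gamma_{g_s}$-orthonormal bases $\{X_i\}$ tend to $0$ in $\rg$. Along a
subsequence the operators $A_i$ converge, and with them the structure constants
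$\unm\la[A_i,A_j],A_l\ra$. The limits span a Lie algebra $\rg_\infty$. Its elements are
nilpotent, because $\sum x_iA_i$ is conjugate to $\pi(\sum x_iX_i)$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By Engel's theorem, $\rg_\infty$ is nilpotent and $\tr AA'=0$ on it. So
$T(A,A)=\unm|A|^2$. Fix $\kappa>0$, make $\RR Z$, $\rg_\infty$ and $V$ orthogonal, and
give $Z$ the squared length $\tr Z/\kappa$. Then $H=\kappa Z$. The Ricci operator
preserves the three summands, because $\tr ZA=0$ and changing the sign on $V$ is an
orthogonal automorphism. Its blocks are
\begin{equation}\label{blocks}
-\kappa\,\frac{\tr Z^2}{\tr Z}\in[-\kappa\Lambda,-\kappa],\qquad
\ric_{\rg_\infty}-T,\qquad \Psi-\kappa Z .
\end{equation}

First declare $\{A_i\}$ orthonormal, so that $T$ is the inner product and
$\|\Psi\|\le\delta=C/L$. Write $[A_i,A_j]=\sum c_{ij}^lA_l$ and
$\gamma=\sum(c_{ij}^l)^2$. Since $\ad A^t=(\ad A)^t$ on $\glg(V)$,
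$$
4|\Psi|^2=\sum\la[[A_i,A_i^t],A_j],A_j\ra=\sum|[A_i^t,A_j]|^2-\sum|[A_i,A_j]|^2 .
$$
The last sum is $2\gamma$. The operators $A_l/\sqrt2$, $A_l^t/\sqrt2$ are orthonormal
in $\glg(V)$, and
$$\la[A_i^t,A_j],A_l\ra=2c_{il}^j,\qquad\la[A_i^t,A_j],A_l^t\ra=2c_{jl}^i .$$
By Bessel's inequality, $\sum|[A_i^t,A_j]|^2\ge4\gamma$. As $\|\Psi\|_1\le2k$, we
conclude that
$$
\gamma\le2|\Psi|^2\le\min(4k\delta,\,8k^2).
$$
By \eqref{ric}, $\|\Ricci_{\rg_\infty}\|\le\gamma/4\le k\delta$. So for $\kappa=1$, all
Ricci eigenvalues lie in $[-\Lambda-k\delta,-1+k\delta]$. If $k\delta\le\unm$, this
gives $1+\eps(\ggo)\le\Lambda(1+4k\delta)$.

If $k\delta>\unm$, it is enough to show that $1+\eps(\ggo)\le C\Lambda$. After an
orthogonal change of basis, $c_{ij}^l=0$ unless $l>i,j$. Now declare $\{k^iA_i\}$
orthonormal. For a unit vector $A=\sum x_lk^lA_l$ we have $T(A,A)\ge1$, and since
$k\ge3$,
$$
\ric_{\rg_\infty}(A,A)\le\unc\sum_{i,j}\Big(\sum_lk^{i+j-2l}c_{ij}^l\,k^lx_l\Big)^2
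\le\frac{\gamma}{4k^4}\,T(A,A)\le\unm T(A,A).
$$
Moreover $T$, $\ric_{\rg_\infty}$ and the new $\Psi$ are bounded in terms of $k$. For
$\kappa=1+\|\Psi\|$, all eigenvalues in \eqref{blocks} lie in $[-C\Lambda,-\unm]$.
\end{proof}

\section{The lower bound in the compact case}\label{lower}

Let $\lgo$ have an $\eps$-pinched inner product, with $\rg$ for now any semisimple Lie
algebra. We use the notation of \S\ref{prelie} for a non-zero submodule
$\ngo\subset V$. Write $\ad H|_V=h\Id+\pi(H_\rg)$ with $H_\rg\in\rg$.

\begin{lemma}\label{mean}
We have $1\le h\le1+\eps$, $\tr F\le\eps\dim\ngo$ and
$\Psi\le\eps\Id+S(\pi(H_\rg)|_\ngo)$. If $\ngo=V$, then also
$|S(\ad_\qg H)|^2+|S(\pi H_\rg)|^2\le\eps h\dim V$.
\end{lemma}

\begin{proof}
The trace of \eqref{ricn} gives $0\le\tr F\le(h-1)\dim\ngo$. Next, $|H|^2=h\dim V$ and
$H\perp[\lgo,\lgo]$. So \eqref{ric} gives
$$
(1+\eps)h\dim V\ge|S(\ad H)|^2\ge h^2\dim V+|S(\pi H_\rg)|^2+|S(\ad_{\lgo/V}H)|^2 .
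$$
All the assertions follow from these inequalities and \eqref{ricn}.
\end{proof}

Let $W\subset\ngo^\CC$ be a subspace, with orthogonal projection $p$ and volume element
$w$. For an operator $A$ on $\ngo^\CC$, put $A_W=(1-p)Ap$. Let $\phi_A'(W)$ and
$\phi_A''(W)$ be the derivatives of $\log|e^{sA}w|$ at $s=0$. Expanding
$\unm\log\det(pe^{sA^*}e^{sA}|_W)$ to second order, we find
\begin{equation}\label{phi}
\phi_A'(W)=\Rea\tr pA,\qquad \phi_A''(W)=2\la S(A)_W,A_W\ra .
\end{equation}
Since $\tr p[A,A^*]=|(A^*)_W|^2-|A_W|^2$ and $A^*=2S(A)-A$, it follows that
\begin{equation}\label{comm}
\unm\tr p[A,A^*]=2|S(A)_W|^2-\phi_A''(W).
\end{equation}
Let a compact group act linearly on $\ngo^\CC$, and let $A$ come from its Lie algebra.
Then $\int\log|e^{sA}uw|\,du$ is independent of $s$, where $du$ is the Haar probability
measure. Hence
\begin{equation}\label{avg}
\int\phi_A'(uW)\,du=\int\phi_A''(uW)\,du=0 .
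\end{equation}

Fix, independently of $V$, an element $X\in\rg_a$ which is \emph{integral}, meaning
that its eigenvalues in every representation lie in $\im\ZZ$. Put $X_u=\Ad(u)X$ for
$u\in R_a$.

\begin{lemma}\label{flag}
There are sums of eigenspaces of $\pi(X)$, $W_1\subset\dots\subset W_N=\ngo^\CC$, such
that $\sum\dim W_j\le C(L_a+\dim\ngo)$, $\pi(\rg)W_j\subset W_{\min(j+C,N)}$, and
$$T(X_u,X_u)\le2\sum_j|S(\theta X_u)_{uW_j}|^2 .$$
\end{lemma}

\begin{proof}
List the eigenspaces, with eigenvalue $\im\mu$, in the order
$\mu=\mu_0,-\mu_0,\dots,1,-1,0$, and let $W_j$ be the sum of the first $j$. The
eigenspace of $\im\mu$ lies in at most $2|\mu|+1$ of the $W_j$, and
$|\mu|\le Cr_a(V')$ on each summand $V'$. So the first claim follows from \eqref{La}.
The second holds because $\rg$ changes $\mu$ by eigenvalues of $-\im\ad X$. Finally,
$\theta X_u$ is block triangular for the orthogonal splitting of the flag $\{uW_j\}$,
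with imaginary scalars as diagonal blocks. Hence $S(\theta X_u)$ has zero diagonal
blocks, and each of its blocks below the diagonal occurs in the sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is contained in Theorem \ref{upper}. For the lower one, fix $a$ and take
$\ngo=\pi(\rg_a)V$. Then $\dim\ngo\le CL_a$, and $\rg_a$ is an ideal of $\qg$. Let $f$
and $T_a$ be the sums of $|Y|^2$ and of $T(Y,Y)$ over a basis of $\rg_a\subset\qg$ which
is orthonormal for minus the Killing form. The first sum does not change when an
automorphism is applied to the basis. So summing \eqref{boch} gives
\begin{equation}\label{fT}
(1-\tr F)f\le T_a .
\end{equation}
In particular $\ngo\ne0$, which settles the case $L=0$.

Take $X\ne0$ integral, and let $W$ be one of the $W_j$. The other ideals of $\rg$
preserve $uW$ and fix its volume element, and $Z$ acts as a scalar. Therefore
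$\int\phi''_{\theta e_i}(uW)\,du=0$, by \eqref{avg} for the compact group $R_a$. From
\eqref{comm}, Lemma \ref{mean}, and the same remark for $\phi'_{\pi H_\rg}$, we obtain
$$
2\int\sum_i|S(\theta e_i)_{uW}|^2\,du\le\eps\dim W .
$$
The sum over $i$ is at least the corresponding term for the unit vector $X_u/|X_u|$. So
Lemma \ref{flag} gives
$$
\int\frac{T(X_u,X_u)}{|X_u|^2}\,du\le C\eps L_a .
$$
Now $|X_u|^2\le Cf$, and $\int T(X_u,X_u)\,du\ge cT_a$ since the $X_u$ span $\rg_a$.
Thus $T_a\le C\eps L_af$. Also $\tr F\le C\eps L_a$, and \eqref{fT} yields
$1\le C\eps L_a$.
\end{proof}

\section{Explicit examples}

\begin{proof}[Proof of Corollary \ref{poly}]
By Theorems \ref{main} and \ref{mainnc}, we only have to evaluate \eqref{La}. For
$\sug(m)$, $\spg(m)$ and $\slg(m,\RR)$, the complex module $\pca_n(\CC^r)$ is
irreducible, with $r(\lambda)=n$ and dimension of order $n^{r-1}$. For $\sog(m)$ it is
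the sum of the spaces of harmonic polynomials of degrees $j=n,n-2,\dots$. For $j\ge1$
these have dimension of order $j^{m-2}$, and $r_a$ of order $j$ (for both ideals, if
$m=4$). In all cases $L$ has the order of $n^r$.
\end{proof}

\begin{example}
For $\sug(2)$ acting on $\pca_n(\CC^2)$, $n\ge3$, a limit as in Lemma \ref{limit} can be
written down. Let $E,E_0,E_-$ be the standard $\slg(2,\CC)$-triple, so that $\sug(2)$ is
spanned by $\im E_0$, $E-E_-$ and $\im(E+E_-)$. Conjugation by $e^{E^2}$ sends $E_0$ to
$E_0-4E^2$ and $E_-$ to $E_-+EE_0+E_0E-4E^3$. Conjugating next by $e^{sE_0}$ and letting
$s\to\infty$, we arrive at the abelian algebra
$$\rg_\infty=\RR\,\im E^2\oplus\CC E^3 .$$
For the invariant hermitian product, $E$ is a weighted shift with squared weights
$j(n+1-j)$. So for $q=2,3$, $|E^q|^2$ has order $n^{2q+1}$, while
$\|[E^q,(E^q)^*]\|=O(n^{2q-1})$. Hence $\|\Psi\|=O(n^{-2})$, and by \eqref{blocks} the
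Ricci operator is $-\Id$ on $\RR Z\oplus\rg_\infty$ and $-\Id+\Psi$ on $V$.
\end{example}

\section{The non-compact case}

Let $\rg$ be simple and non-compact. If $V$ has no trivial summands, then
$\dim V\le CL$, so only finitely many such $V$ have $L\le C$. Theorem \ref{mainnc}
therefore follows from Theorem \ref{upper} and the next result.

\begin{proposition}
If $L\ge C$, then $\eps(\lgo)\ge c/(L+\dim V)$.
\end{proposition}

We will use the Bochner formula of Eells and Sampson \cite{ES} in the following form.
Let a unimodular group with metric Lie algebra $\qg$ act isometrically on a symmetric
space of non-positive curvature. Let $\varphi$ be the orbit map through the point with
Cartan decomposition $\kg\oplus\pg$. Then $d\varphi(Y)=Y_\pg$, the second fundamental
form is $\beta(X,Y)=[X_\kg,Y_\pg]-(\nabla_XY)_\pg$, and its trace is
$\tau=\sum[(e_i)_\kg,(e_i)_\pg]$. The energy density is constant and left-invariant
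fields are divergence free, so the formula gives
\begin{equation}\label{ES}
|\beta|^2+\sum_{i,j}\ric_\qg(e_i,e_j)\la d\varphi(e_i),d\varphi(e_j)\ra\le|\tau|^2 .
\end{equation}

\begin{proof}
Suppose not. Then there is a sequence of representations and of $\eps$-pinched inner
products with $L\to\infty$ and $\eps(L+\dim V)\to0$. The symbols $o$ and $O$ refer to
this sequence. We take $\ngo=V$, so that $\qg=\RR Z\oplus\rg$. If $B$ is the Killing
form of $\rg$, then $\tr\pi(X)\pi(Y)=tB(X,Y)$, where $t\dim\rg$ is the trace of the
Casimir operator. Thus $t\ge cL\to\infty$. By Lemma \ref{mean}, \eqref{ricn} and
\eqref{ricq},
\begin{equation}\label{start}
\tr F,\ |\Psi|,\ |S(\ad_\qg H)|=o(1),\qquad \ric_\qg=T-\la\cdot,\cdot\ra+o(1).
\end{equation}
For the action on $\Gl(V)/\mathrm O(V)$ we have $\tau=\Psi$, and \eqref{ES} becomes
$\tr T^2\le(1+o(1))\tr T+o(1)$. Hence $T=O(1)$.

\smallskip\noindent\emph{Step 1: choice of a Cartan decomposition.}
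Given $\rg=\kg\oplus\pg$, let $\la\cdot,\cdot\ra_0$ be the inner product which is $-B$
on $\kg$ and $B$ on $\pg$. Let $K_i$, $P_i$ be the components of $e_i$, and put
$$E=\sum|P_i|_0^2,\qquad\tau=\sum[K_i,P_i].$$
We claim that the decomposition can be chosen so that
\begin{equation}\label{cartan}
\tau=H_\pg,\qquad E=o(1),\qquad|\tau|_0^2=o(E).
\end{equation}
On the symmetric space of Cartan decompositions, $E$ is convex and proper, with gradient
$-2\tau$. At a minimum point $x_0$, take an inner product on $V$ making $\pi(\kg)$ skew
and $\pi(\pg)$ symmetric. For it, $\Psi=\pi(\tau)=0$. By convexity (see \cite{RS}) it
minimizes $\sum|\theta e_i|^2$, and hence $\tr T$, among all inner products on $V$. So
$t\min E\le\tr T$, and $\min E=o(1)$.

On a maximal flat through $x_0$ we have
$E(\exp A\cdot x_0)=\mathrm{const}+\sum c_\alpha e^{2\alpha(A)}$, where $\alpha$ runs
over the restricted roots, $c_\alpha\ge0$ and $\sum c_\alpha\alpha=0$. Take $A_0$ of
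bounded length in a closed chamber containing $A$, with all $|\alpha(A_0)|\ge1$. The
derivative of $E$ along $A_0$ is
$2\sum c_\alpha\alpha(A_0)(e^{2\alpha(A)}-1)\ge E-\min E$. Hence
$|\tau|_0\ge c(E-\min E)$ everywhere. On the other hand,
\begin{equation}\label{drift}
|\la H_\pg,\tau\ra_0|=\Big|\sum\la[H,e_i]_\pg,P_i\ra_0\Big|\le\|S(\ad_\qg H)\|\,E .
\end{equation}
So if $\eta\to0$ slowly enough, $\la\tau-H_\pg,\tau\ra_0>0$ on the boundary of the ball
$\{E\le\eta\}$. The vector field $\tau-H_\pg$ then has a zero inside. With
\eqref{drift}, this proves \eqref{cartan}. All Cartan decompositions are conjugate, so
the choices below can be made with uniform constants.

\smallskip\noindent\emph{Step 2: averaging.}
For $W\subset V^\CC$ and any operators $A,A'$,
$$\Rea\tr p[A,A']=2\la S(A)_W,A'_W\ra-2\la S(A')_W,A_W\ra .$$
By \eqref{phi}, $\phi''_{\im A'}(W)=2\la A'_W-S(A')_W,A'_W\ra$. Together with
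\eqref{comm}, these give
\begin{multline*}
\unm\tr p[A+A',(A+A')^*]-\Rea\tr p[A,A']\\
=2|(S(A+A')-A')_W|^2-\phi''_A(W)-\phi''_{\im A'}(W).
\end{multline*}
Let $K\subset U\subset G$ be the compact groups with Lie algebras $\kg$ and
$\kg\oplus\im\pg$, and put $\Sigma(Y)=S(\theta Y)-\pi(Y_\pg)$ for $Y\in\qg$. Apply the
identity to $A=\pi K_i$, $A'=\pi P_i$ and sum over $i$. Using $\tau=H_\pg$, Lemma
\ref{mean} and \eqref{avg}, we get
\begin{equation}\label{key}
\int\sum_i\Big(2|\Sigma(e_i)_{uW}|^2-\phi''_{\im\pi P_i}(uW)\Big)du\le\eps\dim W .
\end{equation}
Here the integral may be taken over $K$ or over $U$. Over $U$, the terms $\phi''$
integrate to zero.

We use $U$ first. Decompose $V^\CC$ into irreducibles. Let $W^j$ be the sum of the
weight spaces lying at height at least $j$ above the lowest weight of their summand.
Then $\sum_{j\ge1}\dim W^j\le CL$. The sum $N_0$ of the simple root vectors maps $W^j$
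into $W^{j+1}$, and so
$$
|\tr\Sigma(Y)\pi(\Ad(u)N_0)|^2\le|\pi(\Ad(u)N_0)|^2\sum_{j\ge1}|\Sigma(Y)_{uW^j}|^2 .
$$
For $\mg=\kg,\pg$, let $f_\mg$ and $T_\mg$ be the sums of $|X|^2$ and of $T(X,X)$ over
a $\la\cdot,\cdot\ra_0$-orthonormal basis of $\mg$. Put $\Theta=t+T_\kg+T_\pg$. Then
$|\pi N|^2=2T(N,N)-tB(N,N)\le C\Theta|N|_0^2$ for $N\in\rg$. The orbit $\Ad(U)N_0$ spans
$\rg^\CC$, so integrating and using \eqref{key} gives
\begin{equation}\label{TY}
|T(Y,N)-t\la Y_\pg,N\ra_0|\le o(1)\sqrt\Theta\,|Y|\,|N|_0,\qquad Y\in\qg,\ N\in\rg .
\end{equation}

\smallskip\noindent\emph{Step 3: the inner product on $\pg$.}
Sum \eqref{boch} over the basis of $\mg$. The function $g\mapsto\sum_X|\Ad(g)X|^2$ is
right $K$-invariant. So its second derivative along $K_i+P_i$ is its second derivative
along $P_i$ plus its first derivative along $[K_i,P_i]$. Its derivative along
$\tau=H_\pg$ equals that along $H_\rg$, which is $o(f_\mg)$ by \eqref{start}. Since
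$(\ad P_i)^2$ preserves $\mg$ and $E=o(1)$, we obtain
\begin{equation}\label{fm}
(1-o(1))f_\mg+\sum_X|\nabla_X|^2\le T_\mg+\sum_{i,X}|[P_i,X]|^2 .
\end{equation}
The last sum is $o(f_\kg+f_\pg)$, so $f_\kg+f_\pg\le(1+o(1))(T_\kg+T_\pg)$. Put
$l=\dim\pg$. Then \eqref{TY} gives $T_\kg+T_\pg=lt+o(\Theta)$, whence
\begin{equation}\label{size}
\Theta=O(t),\qquad f_\pg\le(l+o(1))t,\qquad T(N,N)=(1+o(1))t|N|_0^2\quad(N\in\pg).
\end{equation}

Let $\{N_\alpha\}$ be the basis of $\pg$, and define $Y_\alpha\in\qg$ by
$\la Y_\alpha,Y\ra=\la N_\alpha,Y_\pg\ra_0$. Then $\sum|Y_\alpha|^2=E$. Apply
\eqref{ES} to the symmetric space of $\rg$. By \eqref{start} and \eqref{cartan},
$$|\beta|^2+\sum T(Y_\alpha,Y_\alpha)\le(1+o(1))E .$$
Since $T\ge0$, \eqref{TY} and \eqref{size} give
\begin{align*}
\sum T(Y_\alpha,Y_\alpha)
&\ge\sum\big(\tfrac2tT(Y_\alpha,N_\alpha)-\tfrac1{t^2}T(N_\alpha,N_\alpha)\big)\\
&\ge(2-o(1))E-(l+o(1))/t .
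\end{align*}
So $t|\beta|^2+tE\le l+o(1)$, and therefore
$$
t|\beta|^2+\sum|\sqrt t\,Y_\alpha-N_\alpha/\sqrt t|^2=t|\beta|^2+tE-2l+f_\pg/t=o(1).
$$
The families $\{\sqrt t\,Y_\alpha\}$ and $\{N_\alpha/\sqrt t\}$ are bounded and dual to
each other, so both are asymptotically orthonormal. Let $\hg=\RR Z\oplus\kg$, and let
$\Pi$ be the orthogonal projection onto $\hg^\perp$, which is the span of the
$Y_\alpha$. Then $|\Pi Y|$ and $|Y_\pg|$ both equal $(1+o(1))\sqrt t\,|Y_\pg|_0$. For
$X\in\kg$ and $D_X=\ad_\qg X$, we have $(D_XY-\nabla_XY)_\pg=\beta(X,Y)$. Hence
\begin{equation}\label{par}
|\Pi(D_X-\nabla_X)|=o(|X|).
\end{equation}

\smallskip\noindent\emph{Step 4: the form $T$ on $\kg$.}
As $K$ is compact and the center of $\kg$ has dimension at most one, there is an
integral $X\in\kg$ whose $K$-orbit spans $\kg$. Apply \eqref{key}, over $K$, to the
flag of Lemma \ref{flag}. Each non-zero block of $\pi P_i$ occurs in at most $C$ of the
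operators $(\pi P_i)_{uW_j}$. So by \eqref{phi},
$$\Big|\sum_j\phi''_{\im\pi P_i}(uW_j)\Big|\le C\,|S(\im\pi P_i)|\,|\pi P_i| .$$
By \eqref{size}, $|S(\im\pi P_i)|^2=T(P_i,P_i)-t|P_i|_0^2=o(t)|P_i|_0^2$ and
$|\pi P_i|^2=O(t)|P_i|_0^2$. These terms thus add up to $o(tE)=o(1)$. Since
$\Sigma(X_u)=S(\theta X_u)$, the argument at the end of Section \ref{lower} gives
\begin{equation}\label{Tk}
T_\kg=o(f_\kg).
\end{equation}

\smallskip\noindent\emph{Step 5: conclusion.}
For $X\in\kg$ with $|X|_0=1$ we have $\Pi D_X=\Pi D_X\Pi$, and by Step 3,
$$\sum_i|[P_i,X]|^2=|\Pi D_X\Pi|^2+o(1)=O(1).$$
So \eqref{fm} and \eqref{Tk} give $f_\kg=O(1)$. Then, by \eqref{par}, they give
$$
(1-o(1))f_\kg+\sum_X\big(|\nabla_X|^2-|\Pi\nabla_X\Pi|^2\big)\le o(1).
$$
Thus $f_\kg=o(1)$ and $|\nabla_X|_\hg|=o(1)$. From $[X,X']=\nabla_XX'-\nabla_{X'}X$ we
get $|[X,X']|=o(|X|+|X'|)$ for $X,X'\in\kg$ with $|X|_0=|X'|_0=1$. This is impossible
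on a non-zero semisimple algebra, each of whose unit elements is a bounded combination
of such brackets. So $\kg$ is abelian, and $\rg=\slg(2,\RR)$.

Now $\kg=\RR X$ with $|X|_0=1$, and $D=D_X$ is bounded and vanishes on $\hg$. We show
that $|S(D)|=o(|X|)$. For $S(\Pi D\Pi)$ this follows from \eqref{par}, since $\nabla_X$
is skew. It remains to bound $D^t$ on the plane $\hg$. The vector $D^tX=-\nabla_XX$
lies in $\hg^\perp$, so it is $o(|X|^2)$ by \eqref{par}. Next, $H_1=H/|H|$ is orthogonal
to $\rg$. So $D^tH_1=0$, and $\nabla_XH_1=-S(\ad_\qg H_1)X=o(|X|)$. By \eqref{par},
$\Pi DH_1=o(|X|)$. As $\ad X$ is invertible on $\pg$, this gives $\Pi H_1=o(|X|)$. Thus
$H_1-\Pi H_1\in\hg$ is orthogonal to $X$ and has length $1-o(1)$, and its image under
$D^t$ is $o(|X|)$, as required.

By \eqref{ricq}, \eqref{start} and \eqref{Tk}, we conclude that
$\ric(X,X)\ge-o(|X|^2)$. This contradicts $\Ricci\le-1$.
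\end{proof}

\end{document}
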